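\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mis}{\textsc{MIS}}
\newcommand{\mwis}{\textsc{MWIS}}
\let\le\leqslant
\let\ge\geqslant

\title{Excluding a forest as an induced minor makes Independent Set either quasi-polynomial or NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a forest \emph{tame} if each of its components $T$ has a path $P$ such that $T-N[P]$ is a disjoint union of paths. We prove that \textsc{Maximum Weight Independent Set} and \textsc{List 3-Coloring} can be solved in quasi-polynomial time in graphs excluding any fixed tame forest as an induced minor. For every other forest, recent constructions show that both problems are NP-hard. This settles, for forests and up to quasi-polynomial time, the question of which excluded induced minors make these problems tractable.

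The algorithm applies to a larger family of excluded planar graphs, which includes disjoint unions of long cycles and of long thetas. It does not need separators dominated by few vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{model} of a graph $H$ in a graph $G$ assigns pairwise disjoint connected \emph{branch sets} to the vertices of $H$, so that two branch sets are adjacent exactly when the corresponding vertices are. If there is such a model, $H$ is an \emph{induced minor} of $G$. Otherwise $G$ is \emph{$H$-induced-minor-free}. We abbreviate \textsc{Maximum (Weight) Independent Set} to \mis{} and \mwis. Quasi-polynomial time means time $2^{(\log n)^{O(1)}}$.

A forest is \emph{tame} if each of its components $T$ has a path $P$ such that $T-N[P]$ is a disjoint union of paths. For instance, all subdivided caterpillars are tame. Our main result is the following dichotomy.

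\begin{theorem}\label{thm:forest}
Let $H$ be a forest.
\begin{enumerate}
\item If $H$ is tame, then \mwis{} and \textsc{List 3-Coloring} can be solved in quasi-polynomial time in $H$-induced-minor-free graphs.
\item Otherwise, \mis{} and \textsc{3-Coloring} are NP-hard in $H$-induced-minor-free graphs.
\end{enumerate}
\end{theorem}

The second item follows quickly from constructions of Bonnet and Chang~\cite{BC} and of Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPR}. Our contribution is the first item, which we prove for a larger family of graphs.

For $t\ge2$, the \emph{necklace} $N_t$ is the following planar graph. It has $t$ \emph{beads} $c_1,\dots,c_t$. Each two consecutive beads are joined by $t$ internally disjoint paths with $t$ internal vertices each. Each bead $c_i$ has one further neighbor $u_i$, and $u_i$ is adjacent to the middle vertices of $t$ private paths on $2t+1$ vertices each, called its \emph{arms}.

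\begin{theorem}\label{thm:necklace}
For every $t\ge2$, \mwis{} and \textsc{List 3-Coloring} can be solved in quasi-polynomial time in $N_t$-induced-minor-free graphs.
\end{theorem}

Every disjoint union of tame forests, cycles, and subdivisions of graphs $K_{2,p}$ (\emph{thetas}) is an induced minor of some necklace. So Theorem~\ref{thm:necklace} applies when any such graph is excluded.

\subsection*{Algorithmic motivations and earlier work}

Since \mis{} is NP-hard in planar graphs, it remains hard when a non-planar induced minor is excluded. Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} asked whether excluding a planar one always makes it tractable, and answered positively for $K_{2,t}$, $W_4$, and $K_5^-$.

Quasi-polynomial algorithms were found for paths by Gartland and Lokshtanov~\cite{GL} (see also~\cite{PPR}) and for cycles by Gartland et al.~\cite{Ct}. The case of subdivided claws follows from a theorem on graphs excluding them merely as induced subgraphs~\cite{claws}. Our starting point is the work of Bonamy et al.~\cite{source}. They gave quasi-polynomial algorithms for \mis{} and \textsc{3-Coloring} in graphs without $k$ independent cycles, which is the case where $H$ consists of $k$ disjoint triangles. Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} extended the result on \mis{} in a direction incomparable with ours, to graphs without $k$ pairwise anticomplete (non-induced) minor models of a planar graph. A quasi-polynomial approximation scheme was obtained for disjoint unions of long cycles~\cite{holes}, and then for every excluded induced minor~\cite{BCq}. Graphs excluding disjoint long thetas were shown to have balanced separators dominated by few vertices~\cite{thetas}.

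In 2026, Bonnet and Chang~\cite{BC} answered the question of Dallard et al.\ negatively. Czy\.zewska et al.~\cite{CMPR} then showed that hardness already occurs when one of four trees on 16 vertices is excluded, and that dominated separators do not suffice for tractability. This left open where the boundary lies, even for trees. The tractable trees listed in~\cite{CMPR} are paths and subdivided claws. Theorem~\ref{thm:forest} shows that the obstruction found there is the only one among forests.

Our algorithms are not polynomial, and the power of $\log n$ in their running time depends on $H$. We also do not classify all planar graphs $H$.

\medskip

Several ingredients are adapted from earlier work. Accumulating many separators while keeping their overlap logarithmic is the idea of~\cite{GL}. The potential counting short paths between pairs of vertices comes from~\cite{PPR}. Obtaining an induced minor from randomly sampled paths follows Korhonen and Lokshtanov~\cite{KL}. The search for a cheap branching tree is that of Ehrenfeucht and Haussler~\cite{EH}. The configurations in Lemma~\ref{lem:rows} are relatives of the constellations of Chudnovsky, Hajebi, and Spirkl~\cite{CHS}. What is new is the use of many separators as a distance function, and the recursion of Section~\ref{sec:corridors}, which cuts the graph along this distance.

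\paragraph{Organization of the paper.}
In Section~\ref{sec:forests} we deduce Theorem~\ref{thm:forest} from Theorem~\ref{thm:necklace}. Section~\ref{sec:algo} reduces Theorem~\ref{thm:necklace} to a statement about a branching game, Theorem~\ref{thm:game}, whose proof occupies the rest of the paper. After some preliminary results (Section~\ref{sec:prel}), we show in Section~\ref{sec:fences} that only few pairwise anticomplete paths can each cross many separators that overlap little. Section~\ref{sec:corridors} uses this to disconnect two connected sets that are far apart. The idea is that if several parallel parts between them were expensive to cut, then by induction they would form a large series-parallel graph, and hence a necklace. We conclude in Section~\ref{sec:main}.

\section{The dichotomy for forests}\label{sec:forests}

An \emph{asteroidal triple of nonpaths} consists of three pairwise anticomplete connected sets, none inducing a path, such that any two are joined by a path avoiding the closed neighborhood of the third. The following holds for the induced subgraphs of the so-called loom grids.

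\begin{theorem}[\cite{BC,CMPR}]\label{thm:hard}
There is a class of graphs in which \mis{} and \textsc{3-Coloring} are NP-hard, and such that no induced minor of a graph in the class contains an asteroidal triple of nonpaths.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:forest}, assuming Theorem~\ref{thm:necklace}]
Suppose first that $H$ is tame. We check that $H$ is an induced minor of $N_t$ for large $t$. Keep one path between any two consecutive beads and contract it to an edge, so that the beads form a path.

Let $T$ be a component of $H$, and let $P$ be as in the definition of tameness. Every component of $T-N[P]$ is a path, attached by one edge to one vertex of $N(P)$. Represent each vertex of $P$ by a contracted interval of beads, and its neighbors outside $P$ by vertices $u_i$ of these beads. Represent each component of $T-N[P]$ by a subpath of an arm through its middle vertex. Use disjoint, non-adjacent intervals of beads for different components of $H$, and delete everything else. Theorem~\ref{thm:necklace} now gives the first item.

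Suppose now that a component $T$ of $H$ has no such path $P$. A forest without a claw $K_{1,3}$ is a union of paths, so no path of $T$ meets $N[C]$ for all claws $C$ of $T$. Let $S$ be a minimal subtree meeting all these sets. It has at least three leaves. Fix three, and let $v$ be the vertex where the paths between them meet. By minimality, each of the three leaves is the only vertex of $S$ in $N[C]$ for some claw $C$. These three sets $N[C]$ are connected and avoid $v$, so they lie in different components of $T-v$. The three claws thus form an asteroidal triple of nonpaths, and Theorem~\ref{thm:hard} gives the second item.
\end{proof}

\section{A branching game and its algorithmic applications}\label{sec:algo}

We treat both problems at once. Each vertex $v$ of $G$ has a list $L(v)$ of \emph{values}. Either all lists are contained in $\{0,1\}$, or all are contained in $\{1,2,3\}$. A solution gives each vertex a value from its list, so that adjacent vertices never get the same nonzero value. Each pair consisting of a vertex and a value has a weight, and we want a solution of maximum weight. The first kind of lists expresses \mwis, and the second expresses \textsc{List 3-Coloring}.

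To \emph{propagate} is to apply the following rule as long as possible: if $L(v)=\{c\}$ with $c\ne0$, remove $c$ from the lists of the neighbors of $v$. If some list becomes empty, we make all lists empty. A \emph{position} is a list assignment on which propagation has no effect. A vertex is \emph{active} if its list has at least two values. Note that the lists of any two active vertices share a nonzero value. The \emph{active part} of a vertex set is the set of its active vertices.

In a \emph{move}, the Player names an active vertex $v$ and a nonzero value $c\in L(v)$. The Adversary then either \emph{discards}, removing $c$ from $L(v)$, or \emph{takes}, setting $L(v)=\{c\}$. The lists are then propagated. The Player can \emph{force} an outcome \emph{at cost $r$} if she has a strategy that reaches it with at most $r$ takes. Discards are free. Every move shrinks a list, so every play is finite, and the set of active vertices only decreases.

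Logarithms are binary, and $\Lambda=\lfloor\log n\rfloor+1$. Our main technical result is the following.

\begin{theorem}\label{thm:game}
For every $t\ge2$ there is $C$ with the following property. Let $G$ be an $N_t$-induced-minor-free graph on $n\ge2$ vertices. From every position, the Player can force at cost $\Lambda^C$ that every component of the subgraph induced by the active vertices has at most $2n/3$ vertices.
\end{theorem}

The proof of Theorem~\ref{thm:game} need not be algorithmic, since a cheap strategy can be found by a generic search.

\begin{proof}[Proof of Theorem~\ref{thm:necklace}, assuming Theorem~\ref{thm:game}]
Call a position \emph{final} if it satisfies the conclusion of Theorem~\ref{thm:game}. Let $\cost(p)$ be the least cost at which the Player can force a final position from $p$. Say that $p'$ \emph{refines} $p$ if each list $L'(v)$ of $p'$ is contained in the list $L(v)$ of $p$.

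We claim that $\cost(p')\le\cost(p)$ in this case. In $p'$, the Player simulates an optimal strategy for $p$. Suppose that it calls for the move $(v,c)$. If $c\notin L'(v)$, she pretends that the Adversary discards. If $L'(v)=\{c\}$, she pretends that he takes. Otherwise she plays $(v,c)$ and copies his answer. The real position is propagated, so it keeps refining the simulated one. In particular it is final when the simulated one is. This proves the claim.

The following procedure decides whether $\cost(p)\le r$, and if so returns a strategy. If $p$ is final, accept. Otherwise, if $r=0$, reject. Otherwise, test recursively for each move whether the position after a take has cost at most $r-1$. If no move passes, reject. If some move passes, play it, and continue with the same $r$ from the position after the discard. This is correct because, by the claim, a discard does not increase the cost. There are at most $3n$ moves and at most $3n$ successive discards, so the running time is $n^{O(r+1)}$.

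Run the procedure with $r=\Lambda^C$. We get a branching tree with $n^{O(r)}$ leaves, and each solution is compatible with the position at some leaf. At a leaf with nonempty lists, the inactive vertices have their values fixed, and these values conflict with no remaining value of another vertex. So the components of the active subgraph are independent instances, each on at most $2n/3$ vertices. We solve them recursively. The recursion has depth $O(\log n)$, so the total time is $n^{O(\Lambda^{C+1})}$.
\end{proof}

\section{Preliminary results}\label{sec:prel}

From now on, $t\ge2$ is fixed and $G$ is an $N_t$-induced-minor-free graph on $n\ge2$ vertices. Implicit constants depend only on $t$. We call a quantity \emph{small} if it is at most $\Lambda^{O(1)}$. Since $2^\Lambda>n$, a vertex set that is halved $\Lambda$ times becomes empty.

We use three known results. The first is based on the clustering of Miller, Peng, and Xu~\cite{MPX}.

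\begin{theorem}[Filtser~\cite{Fil}]\label{thm:partition}
For every $r\ge1$, every graph on at most $n$ vertices has a partition into sets inducing connected subgraphs of diameter $O(r\log n)$, such that every ball of radius $r$ meets $O(\log n)$ of these sets.
\end{theorem}

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{thm:grid}
Every graph of treewidth $w$ has a grid minor of side $w^{\Omega(1)}$, and hence a subgraph of maximum degree at most $3$ and treewidth $w^{\Omega(1)}$.
\end{theorem}

\begin{theorem}[Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW}]\label{thm:degree}
For every planar graph $H$, the treewidth of $H$-induced-minor-free graphs is bounded by a polynomial in their maximum degree.
\end{theorem}

A \emph{$\rho$-cluster} is a vertex set $X$ with a specified \emph{center}, from which every vertex of $X$ is at distance at most $\rho$ in $G[X]$.

\begin{lemma}\label{lem:sep}
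There are small positive integers $k$ and $\rho$ such that every set $Z\subseteq V(G)$ contains at most $k$ $\rho$-clusters whose removal from $G[Z]$ leaves components with at most $|Z|/2$ vertices.
\end{lemma}

\begin{proof}
All paths and distances in this proof are in $G[Z]$. By Theorem~\ref{thm:partition}, $Z$ has a partition into $\rho$-clusters with $\rho=O(\Lambda^2)$, such that every ball of radius $\Lambda$ meets at most $\lambda=O(\Lambda)$ of them. Let $Q$ be obtained by contracting each cluster. It suffices to show that $\tw(Q)$ is small, as some bag of a tree-decomposition of $Q$ is then the required separator. By Theorem~\ref{thm:grid}, it suffices to show that $\tw(W)$ is small for every subgraph $W$ of $Q$ with maximum degree at most $3$ and no isolated vertex.

For each edge $e=XX'$ of $W$, let $P_e$ be a path in $X\cup X'$ between the two centers. Every cluster meets at most three of these paths. Let $P'_e$ be a path with the same ends as $P_e$ that minimizes $\sum_{v\in V(P'_e)}2^{\dist(v,P_e)}$. This sum is at most $n$, so every vertex of $P'_e$ is at distance less than $\Lambda$ from $P_e$. Hence, for each vertex $z$, at most $3\lambda$ paths $P'_e$ meet $N[z]$.

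Each $P'_e$ is induced. Moreover, a vertex $z$ outside $P'_e$ has at most four neighbors on it. Indeed, each neighbor contributes at least $2^{\dist(z,P_e)-1}$ to the sum, so with five neighbors a shortcut through $z$ would decrease the sum. The subgraph $F$ induced by the union of the paths $P'_e$ therefore has maximum degree at most $12\lambda$. By Theorem~\ref{thm:degree}, $\tw(F)$ is small.

In a tree-decomposition of $F$, replace each bag by the set of ends of the edges $e$ for which $P'_e$ meets the bag. The paths of the edges at a given vertex of $W$ have a connected union, so this is a tree-decomposition of $W$. Thus $\tw(W)\le6\lambda(\tw(F)+1)$.
\end{proof}

We fix $k$ and $\rho$ as in Lemma~\ref{lem:sep}, and from now on \emph{cluster} means $\rho$-cluster. The next lemma is the only place where we specify moves of the Player. All later strategies are built from it.

\begin{lemma}\label{lem:shrink}
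Let $Z,W\subseteq V(G)$, let $r\ge1$ be an integer, and let $0<\varepsilon\le1$. From every position, the Player can force at cost $O(r^2\varepsilon^{-2}\Lambda)$ that, in the subgraph induced by the active part of $Z$, every ball of radius $r$ contains at most $\varepsilon|W|$ vertices of $W$.
\end{lemma}

\begin{proof}
A \emph{colored path} is a path of length at most $2r$ in the active part of $Z$, together with an arbitrary choice of a value from the list of each of its vertices. For $x,y\in W$, possibly equal, let $w(x,y)$ be the number of colored paths from $x$ to $y$. The potential
\[
\Phi=\sum_{x,y\in W}\log\bigl(1+w(x,y)\bigr)
\]
is nonnegative, is $O(r\Lambda|W|^2)$, and never increases during the play.

Suppose that some ball contains a set $W'\subseteq W$ with $|W'|>\varepsilon|W|$. Choose $x,y\in W'$ uniformly and independently, and then a uniform colored path from $x$ to $y$. Let $\mu$ be the resulting distribution. Let $H'$ be obtained from $N_t$ by subdividing each edge twice, and put $\eta=1/\bigl((2r+1)|E(H')|^2\bigr)$.

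We claim that for some active vertex $v$, a $\mu$-random path meets $N[v]$ with probability at least $\eta$. Suppose not. Map the vertices of $H'$ to independent uniform vertices of $W'$, and map each edge to an independent uniform colored path between the images of its ends. Two edges without a common end receive independent $\mu$-random paths. These fail to be anticomplete with probability less than $(2r+1)\eta$. So in some outcome, all such pairs of paths are anticomplete.

For $a\in V(N_t)$, let $B_a$ be the union of the paths assigned to the edges of $H'$ at $a$. These sets are connected and pairwise anticomplete. For each edge $ab$ of $N_t$, take a minimal subpath from $B_a$ to $B_b$ in the path assigned to the middle edge of its subdivision, and add its interior to $B_a$. These middle paths are pairwise anticomplete, and the one for $ab$ is anticomplete to $B_{a'}$ for all $a'\notin\{a,b\}$. We obtain a model of $N_t$, a contradiction.

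Let $v$ be as claimed, and let $c$ be a uniform nonzero value of $L(v)$. A take on $(v,c)$ destroys every colored path through $v$. If a path contains a neighbor $z$ of $v$, then $c\in L(z)$ with probability at least $1/3$. Given this, $z$ is colored $c$ with probability at least $1/3$, in which case the colored path is also destroyed. So for some $c$, a take on $(v,c)$ destroys a set of $\mu$-measure at least $\eta/9$. The Player plays this move.

If $w\ge1$ drops to $(1-\delta)w$, then $\log(1+w)$ drops by at least $\delta/2$. Hence a take decreases $\Phi$ by at least $\eta|W'|^2/18\ge\eta\varepsilon^2|W|^2/18$. The bound on the number of takes follows.
\end{proof}

Put $m=t+2$. We define the \emph{diamond} $D_h$, which has a \emph{top pole} and a \emph{bottom pole}. The graph $D_0$ is an edge between its poles. The graph $D_{h+1}$ consists of $m$ disjoint copies of $D_h$, a new top pole adjacent to their top poles, and a new bottom pole adjacent to their bottom poles. The poles of $D_h$ are at distance $2h+1$. The vertices within distance $h$ of a pole induce a complete $m$-ary tree of height $h$.

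\begin{lemma}\label{lem:diamond}
The necklace $N_t$ is an induced minor of $D_{3t}$. Consequently, $G$ has no model of $D_{3t}$.
\end{lemma}

\begin{proof}
Let $N^{(j)}$ consist of the last $j$ beads of $N_t$, the paths between them, and their vertices $u_i$ with their arms. Its root is the first of these beads. We show that for $h\ge t+2j$, the graph $D_h$ has a model of $N^{(j)}$ that avoids the bottom pole and whose root branch set contains the top pole. For $j=1$ this holds because $N^{(1)}$ is a rooted tree of height $t+2$ in which every vertex has at most $m$ children.

Let $h\ge t+2j+2$, and consider one copy $D$ of $D_{h-1}$ in $D_h$. The top poles of $D_h$ and of $D$ together form the branch set of the new bead. We use the $t+2$ copies of $D_{h-2}$ in $D$ as follows. In the first, take a model of $N^{(j)}$ with the roles of the poles exchanged, and add the bottom pole of $D$ to its root branch set. In the second, take the tree formed by the new vertex $u_i$ and its arms, rooted at the top pole. In each of the other $t$ copies, take a shortest path between the poles and contract it to $t$ vertices. This is a model of $N^{(j+1)}$.
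\end{proof}

\section{Fences}\label{sec:fences}

We fix the following parameters, all of which are small:
\begin{gather*}
\ell=18t+2,\qquad R=2\rho+t+2,\qquad K=km\Lambda,\qquad \sigma=3K\Lambda(2\Lambda)^t,\\
s=4(\ell+13)\sigma,\qquad \gamma=6t(\rho+2),\qquad M=2t^2(2\gamma+1)(sK)^{5t}.
\end{gather*}

A \emph{fence} is a family of at most $K$ clusters. A path \emph{meets} a fence if it meets one of its clusters. Consider vertex sets $Z_1\supseteq\dots\supseteq Z_s\supseteq Z^*$ and fences $\mathcal F_1,\dots,\mathcal F_s$, where the clusters of $\mathcal F_i$ are contained in $Z_i$. The \emph{shadow} of $\mathcal F_i$ is the set of vertices at distance at most $R$ in $G[Z_i]$ from the center of one of its clusters. These data form a \emph{system of fences for $Z^*$} if every vertex lies in fewer than $\Lambda$ shadows. Fences are counted by their indices throughout.

\begin{lemma}\label{lem:build}
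Let $Z\subseteq V(G)$. Suppose that the Player plays $s$ rounds, where round $i$ has two phases.
\begin{enumerate}
\item She makes some preparatory moves. Let $Z_i$ be the active part of $Z$ after them.
\item She makes any further moves she likes, and chooses any fence $\mathcal F_i$ inside $Z_i$.
\end{enumerate}
There is a strategy for the preparatory moves, of small total cost, which guarantees that the result is a system of fences for the final active part $Z^*$ of $Z$.
\end{lemma}

\begin{proof}
Let $W_j$ be the set of vertices in at least $j$ of the shadows chosen so far, so that $W_0=V(G)$. In each preparatory phase, the Player applies Lemma~\ref{lem:shrink} to $Z$ and $W_j$ for each $0\le j<\Lambda$, with $r=R$ and $\varepsilon=1/(2sK)$. The conclusion of that lemma is preserved by later moves. So the new shadow, which is a union of at most $K$ balls of $G[Z_i]$, contains at most $|W_j|/(2s)$ vertices of $W_j$. Only these vertices can enter $W_{j+1}$ in this round.

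The sets $W_j$ only grow. Summing over the $s$ rounds, we get $|W_{j+1}|\le|W_j|/2$ at the end. Hence $W_\Lambda$ is empty.
\end{proof}

The clusters of a system need not be contained in $Z^*$. They are still present in $G$, and we now use them as branch sets.

\begin{lemma}\label{lem:rows}
Given a system of fences for $Z^*$, the graph $G[Z^*]$ does not contain $M$ pairwise anticomplete induced paths, each meeting at least $\sigma$ fences.
\end{lemma}

\begin{proof}
Suppose that it does, and call these paths \emph{rows}. We construct a model of $N_t$. A vertex or a path \emph{sees} a cluster $X$ if it meets $N[X]$.

Two clusters from $\mathcal F_i$ and $\mathcal F_{i'}$, where $i\le i'$, \emph{conflict} if their centers are at distance at most $R$ in $G[Z_i]$. The center of the second then lies in the shadow of $\mathcal F_i$. So a cluster of $\mathcal F_{i'}$ conflicts with fewer than $K\Lambda$ clusters from fences of index at most $i'$. We can therefore greedily partition the clusters into $K\Lambda$ classes without conflicts. By the choice of $R$, two clusters $X,X'$ in the same class have the following property:
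\begin{quote}
$(*)$\quad $X$ and $X'$ are anticomplete, and every path in $G[Z^*]$ from a vertex seeing $X$ to a vertex seeing $X'$ has length at least $t+1$.
\end{quote}

Fix a row $P$. It sees at least $\sigma/(K\Lambda)=3(2\Lambda)^t$ clusters of some class $\mathcal X$. By $(*)$, each vertex of $P$ sees at most one cluster of $\mathcal X$.

A \emph{chain of order $p$} consists of pairwise disjoint triples $\mathcal T_1,\dots,\mathcal T_p\subseteq\mathcal X$, together with subpaths of $P$ called \emph{bridges} $B_1,\dots,B_p$ and \emph{links} $L_1,\dots,L_{p-1}$. The subpaths may overlap. With respect to the $3p$ clusters of the chain, we require the following.
\begin{itemize}
\item The bridge $B_i$ sees exactly the clusters of $\mathcal T_i$.
\item One end of $L_i$ sees a cluster of $\mathcal T_i$, the other end sees a cluster of $\mathcal T_{i+1}$, and the internal vertices see none. These two clusters are the \emph{ports} of $L_i$.
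\end{itemize}

\begin{claim}\label{cl:chain}
If a subpath $I$ of $P$ sees at least $3(2\Lambda)^{p-1}$ clusters of a family $\mathcal A\subseteq\mathcal X$, then there is a chain of order $p$ with its clusters in $\mathcal A$ and its bridges and links in $I$.
\end{claim}

\begin{proof}
For $p=1$, take any three clusters of $\mathcal A$ seen by $I$, and $B_1=I$. Now suppose that $I$ sees at least $3(2\Lambda)^p$ clusters of $\mathcal A$. Repeatedly split the current subpath into two halves, and keep a half that sees more clusters of $\mathcal A$. After at most $\Lambda$ steps a single vertex remains, and it sees at most one cluster. So in some step the count drops by at least $(3(2\Lambda)^p-1)/\Lambda\ge3(2\Lambda)^{p-1}$.

Let $I_0,I_1$ be the two consecutive halves in that step. Each sees at least $3(2\Lambda)^{p-1}$ clusters of $\mathcal A$ that the other does not see. Apply the induction hypothesis in each half to these clusters, obtaining two chains of order $p$. Join them by the link running from the last vertex of $I_0$ that sees a cluster of the first chain to the first vertex of $I_1$ that sees a cluster of the second.

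In each chain, keep the triple at which this link attaches and all the triples on one side of it, choosing the longer side. At least $(p+1)/2$ triples remain in each. Together they contain a chain of order $p+1$.
\end{proof}

Let $\mathcal A$ be obtained from $\mathcal X$ by removing the first and the last cluster seen along $P$. By Claim~\ref{cl:chain}, there is a chain of order $t$ with clusters in $\mathcal A$. Each triple $\mathcal T_i$ contains at most two ports. Let $U_i$ be a cluster of $\mathcal T_i$ that is not a port.

Take a vertex of $P$ seeing $U_i$. On each side of it, there is a nearest vertex seeing a different cluster of $\mathcal X$. Between these two, let $J_i$ be the subpath from the first to the last vertex seeing $U_i$. Extend $J_i$ by $t$ vertices on each side, and call the result $A_i$. By $(*)$, the added vertices see no cluster of $\mathcal X$. So $A_i$ sees only $U_i$, and does so only within $J_i$.

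The bridges, the links, and the paths $A_i$ are the \emph{pieces} of $P$. The \emph{type} of $P$ is the list of the $3t$ clusters, triple by triple with $U_i$ first, followed by the $2t-2$ ports. We make this construction for every row. There are at most $(sK)^{5t}$ types, so at least $2t^2(2\gamma+1)$ rows have the same type. We consider only these rows and the $3t$ clusters of this type.

For each piece and each cluster $X$ that it sees, fix a \emph{connector}: a path on at most $\rho+2$ vertices from the center of $X$ to the piece, whose last vertex is its only vertex in the piece and whose other vertices lie in $X$. A row has at most $6t$ connectors, so they meet at most $\gamma$ other rows. A digraph of out-degree at most $\gamma$ is $(2\gamma+1)$-colorable. Hence we can select $2t^2$ rows such that no selected row meets a connector of another selected row. The connectors of any one row contain all $3t$ centers, so no selected row contains a center.

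We use exactly one piece from each selected row: one copy of each $B_i$, $t$ copies of each $L_i$, and $t$ copies of each $A_i$. This makes $t+t(t-1)+t^2=2t^2$ pieces. They are pairwise anticomplete induced paths.

For each of the $3t$ clusters $X$, let $\widehat X$ be the union of the connectors from $X$ to the used pieces, with their last vertices removed. Then $\widehat X$ is a connected subset of $X$, and it is disjoint from all used pieces. It is adjacent to a used piece exactly when this piece sees $X$, and then only to vertices that see $X$. By $(*)$, the sets $\widehat X$ are pairwise anticomplete.

We can now give the model. The branch set of $u_i$ is $\widehat U_i$. The branch set of $c_i$ is the union of the copy of $B_i$ and the sets $\widehat X$ for the two other clusters $X$ of $\mathcal T_i$. Each copy of $L_i$ has at least $t+2$ vertices by $(*)$. It is adjacent to the branch sets of $c_i$ and $c_{i+1}$ only at its respective ends, so it can be contracted to one of the paths between these beads. Each copy of $A_i$ becomes an arm of $u_i$ after contracting $J_i$. There are no other adjacencies. This is a model of $N_t$, a contradiction.
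\end{proof}

A \emph{gauge} on a vertex set $Z$ is a function $\varphi\colon Z\to\mathbb R$ such that
\begin{itemize}
\item[(G1)] $|\varphi(u)-\varphi(v)|\le1$ for every edge $uv$ of $G[Z]$, and
\item[(G2)] $G[Z]$ does not contain $M$ pairwise anticomplete paths, each having ends whose $\varphi$-values differ by at least $1$.
\end{itemize}
Restricting a gauge to a subset, or adding a constant to it, gives a gauge.

Given a system of fences for $Z^*$, let $d(u,v)$ be the least number of fences met by a path from $u$ to $v$ in $G[Z^*]$, divided by $\sigma$. For $A\subseteq Z^*$, put $d(A,v)=\min_{u\in A}d(u,v)$. The function $d$ is symmetric and satisfies the triangle inequality. Since each vertex meets fewer than $\Lambda\le\sigma$ fences, $d(u,u)<1$.

\begin{lemma}\label{lem:gauge}
Let $A\subseteq Z^*$, and let $Z^\circ$ be the set of vertices reachable from $A$ in $G[Z^*]$. Then $d(A,\cdot)$ is a gauge on $Z^\circ$, and is less than $1$ on $A$. Moreover, every $v\in Z^\circ$ is joined to $A$ by a path on which $d(A,\cdot)\le d(A,v)$.
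\end{lemma}

\begin{proof}
Extending a path by one vertex adds fewer than $\sigma$ fences, which gives (G1). If $d(A,v)\ge d(A,u)+1$, then every path from $u$ to $v$ meets at least $\sigma$ fences. Every path contains the vertices of an induced path with the same ends, so (G2) follows from Lemma~\ref{lem:rows}. For the last assertion, take a path attaining $d(A,v)$.
\end{proof}

\section{Blocking corridors}\label{sec:corridors}

A \emph{corridor of length $a$} is a tuple $(Y,Z,Y',\varphi)$ with the following properties. The sets $Y,Z,Y'$ are pairwise disjoint. The sets $Y$ and $Y'$ are nonempty, connected, and anticomplete. The function $\varphi$ is a gauge on $Z$, with $\varphi\le1$ on $Z\cap N(Y)$ and $\varphi\ge a$ on $Z\cap N(Y')$. The vertices of a corridor need not be active.

A \emph{crossing} is a path in $G[Z]$ from $N(Y)$ to $N(Y')$. It is \emph{active} if all its vertices are. The corridor is \emph{blocked} if it has no active crossing. It is \emph{$h$-rich} if $G[Y\cup Z\cup Y']$ has a model of $D_h$ in which the branch set of the top pole contains $Y$ and that of the bottom pole contains $Y'$.

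\begin{lemma}\label{lem:corridor}
For each $0\le h\le3t$ there is a small number $r_h$ such that, from every position, the Player can force at cost $r_h$ the blocking of any given corridor of length $6h+2$ that is not $h$-rich.
\end{lemma}

\begin{proof}
We use induction on $h$. A corridor with a crossing is $0$-rich, so we may take $r_0=0$. Let $h\ge1$ and $a=6h+2$, so that $8\le a\le\ell$. Let $(Y,Z,Y',\varphi)$ be a corridor of length $a$ that is not $h$-rich.

Call a set $S\subseteq Z$ \emph{heavy} if $G[S]$ has a model of $D_{h-1}$ in which the branch sets adjacent to $Y$ and to $Y'$ are exactly that of the top pole and that of the bottom pole, respectively. Any $m$ pairwise anticomplete heavy sets, together with $Y$ and $Y'$, would make the corridor $h$-rich. So at most $m-1$ heavy sets are pairwise anticomplete.

\begin{claim}\label{cl:light}
If $S\subseteq Z$ is not heavy, then the Player can force at cost $M^2r_{h-1}$ that $S$ contains no active crossing.
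\end{claim}

\begin{proof}
An \emph{entrance} is a component of the subgraph induced by $\{v\in S:\varphi(v)\le3\}$ that contains a vertex of $N(Y)$ and a vertex with $\varphi\ge2$. An \emph{exit} is a component of the subgraph induced by $\{v\in S:\varphi(v)\ge a-2\}$ that contains a vertex of $N(Y')$ and a vertex with $\varphi\le a-1$. By (G2), there are fewer than $M$ entrances and fewer than $M$ exits.

For an entrance $E$ and an exit $E'$, put
\[
S_{E,E'}=S\setminus\bigl(E\cup E'\cup N(Y)\cup N(Y')\bigr).
\]
By (G1), $(E,S_{E,E'},E',\varphi-3)$ is a corridor of length $a-6$. The set $E$ is adjacent to $Y$ but not to $Y'$, the set $E'$ is adjacent to $Y'$ but not to $Y$, and $S_{E,E'}$ is adjacent to neither. So if this corridor were $(h-1)$-rich, $S$ would be heavy. By induction, the Player can block all these corridors at total cost $M^2r_{h-1}$.

Suppose that $S$ still contains an active crossing. Take a minimal one, so that its internal vertices avoid $N(Y)\cup N(Y')$. By (G1), it starts in an entrance $E$ and ends in an exit $E'$. The interior of a minimal subpath from $E$ to $E'$ is then an active crossing of the corresponding corridor, a contradiction.
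\end{proof}

\begin{claim}\label{cl:fence}
Let $Z'$ be the current active part of $Z$. At cost $\Lambda M^3r_{h-1}$, the Player can force that there is a fence inside $Z'$ met by every active crossing.
\end{claim}

\begin{proof}
The Player maintains a family of chosen clusters, and a family $\mathcal S$ of at most $m-1$ pairwise anticomplete subsets of $Z'$. The invariant is that every active crossing meets a chosen cluster or is contained in a member of $\mathcal S$. Initially no cluster is chosen and $\mathcal S=\{Z'\}$.

In one step, she applies Lemma~\ref{lem:sep} to every member of $\mathcal S$ and chooses the clusters it provides. The components left in the members of $\mathcal S$ are pairwise anticomplete. The ends of a crossing have $\varphi$-values differing by at least $a-1\ge1$, so by (G2) fewer than $M$ of these components contain a crossing. She applies Claim~\ref{cl:light} to those among them that are not heavy. The heavy ones, of which there are at most $m-1$, form the new family $\mathcal S$.

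A step costs at most $M^3r_{h-1}$, adds at most $km$ clusters, and at least halves the maximum size of a member of $\mathcal S$. After $\Lambda$ steps, $\mathcal S$ is empty and at most $km\Lambda=K$ clusters have been chosen.
\end{proof}

The Player now plays the $s$ rounds of Lemma~\ref{lem:build} on $Z$, using Claim~\ref{cl:fence} to choose each fence. At small cost, she obtains a system of fences for the active part $Z^*$ of $Z$, such that every crossing in $Z^*$ meets all $s$ fences. We use it to replace the corridor by one of at most half the size.

Let $A=Z^*\cap N(Y)$, let $Z^\circ$ be the set of vertices reachable from $A$ in $G[Z^*]$, and let $\psi=d(A,\cdot)$. By Lemma~\ref{lem:gauge}, $\psi$ is a gauge on $Z^\circ$, and $\psi<1$ on $A$. On $Z^\circ\cap N(Y')$ we have $\psi=s/\sigma\ge2a+1$. Call a vertex of $Z^\circ$ \emph{high} if $\psi\ge a+1$, and \emph{low} otherwise.

Let $B$ be the component containing $Y'$ in the subgraph induced by $Y'$ and the high vertices. It contains $Z^\circ\cap N(Y')$, and it is anticomplete to $Y$. Consider the tuples
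\[
\mathcal C_1=\bigl(Y,\ Z^\circ\setminus B,\ B,\ \psi\bigr),\qquad
\mathcal C_2=\bigl(Y\cup(Z^\circ\setminus B),\ B\setminus Y',\ Y',\ \psi-a-1\bigr).
\]

We check that both are corridors of length $a$. A neighbor of $B$ in $Z^\circ\setminus B$ is adjacent to a high vertex, so it has $\psi\ge a$. This settles $\mathcal C_1$.

For $\mathcal C_2$, the set $Y\cup(Z^\circ\setminus B)$ is anticomplete to $Y'$, and we show that it is connected. By Lemma~\ref{lem:gauge}, every low vertex is joined to $A$ through low vertices. Every high vertex outside $B$ is joined to a low vertex through high vertices, and these also lie outside $B$. Next, a vertex of $B\setminus Y'$ with a neighbor in $Y\cup(Z^\circ\setminus B)$ has a low neighbor, so it satisfies $\psi-a-1<1$. Finally, $\psi-a-1\ge a$ on $Z^\circ\cap N(Y')$. This settles $\mathcal C_2$.

Neither $\mathcal C_1$ nor $\mathcal C_2$ is $h$-rich, since a model witnessing this would also witness it for the original corridor. Every active crossing of the original corridor lies in $Z^\circ$, starts outside $B$, and ends in $B$. So it contains a crossing of $\mathcal C_1$ and a crossing of $\mathcal C_2$. It therefore suffices to block either one.

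The sets $Z^\circ\setminus B$ and $B\setminus Y'$ are disjoint subsets of $Z$, so one of them has at most $|Z|/2$ vertices. The Player continues with the corresponding corridor. After at most $\Lambda$ repetitions she reaches a corridor whose middle set is empty, and such a corridor is blocked. The total cost is
\[
r_h\le\Lambda\bigl(\Lambda^{O(1)}+s\Lambda M^3r_{h-1}\bigr),
\]
which is small because $h\le3t$.
\end{proof}

By Lemma~\ref{lem:diamond}, no corridor in $G$ is $3t$-rich. Since $\ell=6\cdot3t+2$, Lemma~\ref{lem:corridor} shows that \emph{every} corridor of length $\ell$ can be blocked at small cost.

\section{Proof of Theorem~\ref{thm:game}}\label{sec:main}

The Player plays the $s$ rounds of Lemma~\ref{lem:build} with $Z=V(G)$. As the fence $\mathcal F_i$, she takes the clusters that Lemma~\ref{lem:sep} provides for $Z_i$. At small cost, she obtains a system of fences for the set $Z^*$ of active vertices. Removing any one fence from $G[Z^*]$ leaves components with at most $n/2$ vertices.

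If every component of $G[Z^*]$ has at most $2n/3$ vertices, we are done. Otherwise, let $C$ be the vertex set of the unique larger component. Let $d$ be the distance function of the system, as in Section~\ref{sec:fences}.

\begin{claim}\label{cl:ball}
For every $u\in C$, at most $2n/3$ vertices $v\in C$ satisfy $d(u,v)\le\ell+13$.
\end{claim}

\begin{proof}
Since $(\ell+13)\sigma=s/4$, each such vertex $v$ is joined to $u$ by a path avoiding at least $3s/4$ fences. For each fence, at most $n/2$ vertices are joined to $u$ by a path avoiding it. So there are at most $(sn/2)/(3s/4)=2n/3$ such vertices.
\end{proof}

Let $Q\subseteq C$ be a maximal set such that $d(q,q')>4$ for all distinct $q,q'\in Q$. For $q\in Q$, put $Y_q=\{v\in C:d(q,v)\le4\}$. These sets cover $C$ by maximality, and they are connected by Lemma~\ref{lem:gauge}.

\begin{claim}\label{cl:net}
$|Q|<M$.
\end{claim}

\begin{proof}
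Let $q\in Q$. Since $|C|>2n/3$, Claim~\ref{cl:ball} gives a vertex $v\in C$ with $d(q,v)\ge1$. Follow an induced path of $G[C]$ from $q$ to $v$, and stop at the first vertex where $d(q,\cdot)\ge1$. The resulting induced path $P_q$ meets at least $\sigma$ fences. By (G1), $d(q,\cdot)<2$ on all its vertices.

If $P_q$ and $P_{q'}$ intersected or were adjacent for distinct $q,q'$, concatenating optimal paths would give $d(q,q')<4$. So these paths are pairwise anticomplete, and Lemma~\ref{lem:rows} gives $|Q|<M$.
\end{proof}

Let $q,q'\in Q$ with $d(q,q')\ge\ell+9$. Every vertex of $C\cap N[Y_q]$ has $d(q,\cdot)\le5$. Likewise, every vertex of $C\cap N[Y_{q'}]$ has $d(q',\cdot)\le5$, and hence $d(q,\cdot)\ge\ell+4$. By Lemma~\ref{lem:gauge}, it follows that
\[
\bigl(Y_q,\ C\setminus(Y_q\cup Y_{q'}),\ Y_{q'},\ d(q,\cdot)-4\bigr)
\]
is a corridor of length $\ell$. The Player blocks all these corridors. By Claim~\ref{cl:net} there are fewer than $M^2$ of them, so the total cost is small.

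Consider a component $C'$ of the active subgraph at the end. If it is not contained in $C$, it has fewer than $n/3$ vertices. Otherwise, it meets $Y_q$ for some $q\in Q$. Let $v\in C'$, and choose $q'\in Q$ with $v\in Y_{q'}$. If $d(q,q')\ge\ell+9$, then a path in $C'$ from $Y_q$ to $v$ would contain an active crossing of a blocked corridor. So $d(q,q')<\ell+9$, and thus $d(q,v)<\ell+13$. By Claim~\ref{cl:ball}, $|C'|\le2n/3$.

This proves Theorem~\ref{thm:game}, and with it Theorems~\ref{thm:necklace} and~\ref{thm:forest}.\hfill$\Box$

\end{document}
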